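\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title[Refined count for an arbitrary $2$-form]{Refined count of oriented real rational curves\\ for an arbitrary $2$-form}
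\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real enumerative geometry, quantum index, tropical refined invariants}

\begin{abstract}
Blomme attached to a generic $2$-form on a lattice a refined signed count of oriented real rational curves in a toric variety, and proved that it is independent of the constraints. The case of a non-generic form was left open. We show that invariance fails in general, already for conics in $\CC P^4$ and for every rule of signs. We then give explicit correction terms which make the count invariant, and compute it tropically, for every $2$-form and any number of conjugate constraints. The corrections vanish outside a set of forms of codimension two, and they always vanish on toric threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and previous results}

Mikhalkin \cite{Mi} associated to oriented real curves in a toric surface a \emph{quantum index}, defined by the area of the amoeba. He proved that a signed count of rational curves with fixed quantum index and fixed points on the toric boundary is invariant. For real points he related it to the tropical invariants of Block and G\"ottsche \cite{BG}, and Blomme \cite{Bl2} computed it in the presence of conjugate points. Itenberg and Shustin \cite{IS1,IS2} have since extended the invariance to genus $1$ and $2$, and the quantum index to some non-toric surfaces.

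In higher dimension, Blomme \cite{Bl} considered the following \emph{$\omega$-problem}. Let $N$ be a lattice, $\omega$ an integral $2$-form on $N$, and $\Delta=(n_i)$ a family of vectors of sum $0$. One counts the oriented real rational curves of degree $2\Delta$, with real part in the positive orthant, for which one boundary point $p_0$ is fixed and the monomial $\iota_{n_i}\omega$ has a prescribed value at each other boundary point $p_i$. Among these points, $S$ pairs are complex conjugate. The signed count, refined by the quantum index, is a Laurent polynomial $R_{\Delta,\omega}(x)$, where $x$ denotes the constraints.

The main theorem of \cite{Bl} says that $R_{\Delta,\omega}(x)$ is independent of a generic $x$, provided that $\omega$ is \emph{generic}: it must not vanish on any non-flat vertex of a rational tropical curve of the relevant degree. The tropical count, on the other hand, is invariant for every $\omega$, once its exponents are reduced modulo a subgroup $K\subset\Lambda^2N$ \cite{Bl3} or paired with $\omega$ \cite{Ma}. Whether the real count has the same property is left open at the end of the introduction of \cite{Bl}. We know of no later work on this question.

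\subsection{Invariance results for an arbitrary form}

The answer is negative.

\begin{theom}[\ref{thm:fail}]
There is a symplectic form on $\ZZ^4$ such that, in the $\omega$-problem for conics in $\CC P^4$, the parity of the number of solutions with a certain $\omega$-area depends on the generic constraints.
\end{theom}

In this example three boundary points collide and reappear in the opposite order. The count changes when three lengths determined by the constraints start to satisfy the triangle inequalities. This suggests counting also the solutions in which the three points lie on a circle instead of a line. In general we define such a count $R_T$ for each rooted tree $T$, with circles at a set $F(T)$ of vertices. We also define a coefficient $c(T)\in\{0,\pm1\}$ by linear algebra.

Let $N^\trop_{\Delta,\omega}\in\ZZ[\Lambda^2N/K]$ be the tropical invariant of \cite{Bl3}. We allow the arguments of the complex constraints to be measured by any integral $2$-form $\varpi$ vanishing on $K$; the problem of \cite{Bl} is the case $\varpi=\omega$. Put
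\begin{equation}\label{eq:N}
\cN=N^\trop_{\Delta,\omega}\quad\text{if }S=0,\qquad
\cN=(q^2-q^{-2})^{-S}\,\langle\varpi,N^\trop_{\Delta,\omega}\rangle\quad\text{if }S>0,
\end{equation}
where $\langle\varpi,\cdot\rangle$ applies $\varpi$ to the exponents. Our main result has no hypothesis on $\omega$.

\begin{theom}[\ref{thm:main}]
For every $\omega$ and every generic $x$,
\[
R_{\Delta,\omega}(x)+\sum_{T}(-1)^{|F(T)|}c(T)R_T(x)=\cN,
\]
where the sum is over the trees with more than one vertex.
\end{theom}

The corrections come from \emph{resonances}. These are triples of disjoint groups of ends whose sums $a,b,c$ satisfy $\omega(a,b)=\omega(b,c)=\omega(c,a)\neq0$, with $a+b+c$ not orthogonal to $\Delta$ (Definition \ref{def:res}).

\begin{theom}[\ref{thm:nonres}]
If there is no resonance, then $R_{\Delta,\omega}(x)=\cN$. A form $\omega$ gives an invariant count in every degree if and only if its rank is at most $2$.
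\end{theom}

This contains the theorem of \cite{Bl}, and it removes the genericity assumption on toric threefolds. For a given degree, the excluded forms now have codimension two instead of one, which is optimal (Example \ref{ex:codim}). There is a gain for generic $\omega$ too. In that case $K=0$ and $\varpi$ is arbitrary, so the counts with conjugate constraints determine the whole multivariable tropical invariant.

For real constraints we also have an exact combinatorial criterion, under one assumption.

\begin{theom}[\ref{thm:iff}]
Assume that $S=0$ and that no resonance involves all the ends other than $p_0$. Then $R_{\Delta,\omega}$ is invariant if and only if there is no escaping tree (Definition \ref{def:res}).
\end{theom}

In the remaining resonant cases, Theorem \ref{thm:main} still expresses the defect of invariance. However, its terms can cancel, and we do not have a combinatorial criterion for this.

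\medskip

Several of our tools come from elsewhere. The colliding points are logarithmic analogues of the scaling solutions in the Coulomb branch formula of Manschot, Pioline and Sen \cite{MPS}, where a count of collinear configurations also has to be corrected. Their moments are given by a Horn--Kapranov parametrization \cite{Ka}. Cancelling the boundary of a moduli space by bounding chains is a standard device in open Gromov--Witten theory, see \cite{Fu}. Our descriptions of collisions follow \cite{BT,Ko}.

Section \ref{sec:problem} sets up the problem and gives the counterexample. Section \ref{sec:corr} defines the corrections and states the invariance results. Section \ref{sec:ingr} studies degenerations and the tropical limit, and Section \ref{sec:proof} contains the proofs of the theorems. We use neither the invariance theorem of \cite{Bl} nor a correspondence theorem.

\section{Quantum index and $\omega$-problem}\label{sec:problem}

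\subsection{Enumerative problem}

Let $V=V_\RR\sqcup V_\CC$ be a finite set with $|V|\geqslant2$ and $V_\RR\neq\emptyset$, and let $S=|V_\CC|$. The degree $\Delta$ consists of $n_0$, of one vector $n_i$ for each $i\in V_\RR$, and of two copies of a vector $n_i$ for each $i\in V_\CC$. These vectors are non-zero and have sum $0$. They need not be primitive. If $n_0$ is primitive, as in \cite{Bl}, the condition $V_\RR\neq\emptyset$ is automatic.

Put $m_i=n_i$ for $i\in V_\RR$, $m_i=2n_i$ for $i\in V_\CC$, and $m_I=\sum_{i\in I}m_i$. Let $K\subset\Lambda^2N$ be generated by the $m_I\wedge m_J$ with $I,J\subset V$ disjoint and $\omega(m_I,m_J)=0$. The genericity assumption of \cite{Bl} is $K=0$. We fix an integral $2$-form $\varpi$ vanishing on $K$.

Place $p_0$ at infinity, and let the upper half-plane $\HH$ be the half that orients the curve. Our curves are then
\[
f(y)=\chi\prod_{j\in V}\big((y-y_j)(y-\bar y_j)\big)^{m_j},\qquad\chi\in N\otimes\RR_+^*,
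\]
where the $y_j$ are distinct, real for $j\in V_\RR$, and in $\HH$ for $j\in V_\CC$. Fixing $f(p_0)$ fixes $\chi$ modulo the one-parameter subgroup $n_0$. After a translation in the torus, a unique dilation of $y$ makes $\chi=1$. The curves through the given point thus form the open subset $\cC$ of
\[
E=(\RR^{V_\RR}\times\CC^{V_\CC})/\RR(1,\dots,1)
\]
defined by the above conditions on the $y_j$. Let $d=\dim E$.

Put $D_{ij}=(y_i-y_j)(y_i-\bar y_j)$, and
\begin{equation}\label{eq:ev}
\mu_i=\sum_{j\neq i}\frac{\omega(m_i,m_j)}2\log|D_{ij}|\quad(i\in V),\qquad
\phi_i=\sum_{j\neq i}\frac{\varpi(m_i,m_j)}2\arg D_{ij}\quad(i\in V_\CC).
\end{equation}
At $f(y_i)$, the monomial $\iota_{n_i}\omega$ has modulus $e^{2\mu_i}$ if $i\in V_\RR$ and $e^{\mu_i}$ if $i\in V_\CC$. In the second case, $\iota_{n_i}\varpi$ has argument $\phi_i$. The solutions of the problem form a fibre of
\[
\ev=(\mu,\phi):\cC\longrightarrow X=H\times(\RR/2\pi\ZZ)^{V_\CC},\qquad H=\Big\{\mu\in\RR^V:\sum\mu_i=0\Big\}.
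\]
The pairing $\sum\mu_i\re y_i+\sum\phi_i\im y_i$ identifies the tangent space of $X$ with $E^*$. A regular solution therefore has a sign $\sigma=\sgn\det(-\mathrm{d}\,\ev)$.

Let $X^\circ\subset X$ be the open set where $\sum_{i\in J}\phi_i\neq0$ for every non-empty $J\subset V_\CC$. All our evaluation maps are semialgebraic in the coordinates $e^{\mu_i}$ and $e^{\ii\phi_i}$. A \emph{generic} point is a point of $X^\circ$ outside a suitable closed semialgebraic set of dimension less than $d$.

\subsection{Quantum index and refined count}

Using arguments in $[0,\pi]$, put
\begin{equation}\label{eq:area}
s_{ij}=\frac2\pi\arg(y_i-\bar y_j)-1=-s_{ji},\qquad \cA=\sum_{\{i,j\}\subset V}s_{ij}\,m_i\wedge m_j.
\end{equation}
If $S=0$, the quantum index is $h=\cA=\sum_{y_i<y_j}m_i\wedge m_j$, taken modulo $K$, and the \emph{weight} of the curve is $q^h$. If $S>0$, we take $\phi_i\in(0,2\pi)$, and the weight is $q^k$ with
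\begin{equation}\label{eq:k}
k=\varpi(\cA)-\frac2\pi\sum_{i\in V_\CC}(\phi_i-\pi).
\end{equation}
We have
\begin{equation}\label{eq:id}
D_{ij}/D_{ji}=-e^{\ii\pi s_{ij}},\qquad D_{ij}>0\ \text{ if }i\in V_\RR,\qquad s_{ij}\in\ZZ\ \text{ if }i,j\in V_\RR.
\end{equation}
Hence $\sum\phi_i\equiv\frac\pi2\sum_{\{i,j\}\not\subset V_\RR}\varpi(m_i,m_j)(1+s_{ij})$ modulo $2\pi$. So $k$ is an integer, and the weight is locally constant over $X^\circ$.

\begin{defi}
For generic $x$, the refined count $R_{\Delta,\omega}(x)$ is the sum over $\ev^{-1}(x)$ of the weights multiplied by the signs $\sigma$.
\end{defi}

\begin{rem}
Let us compare with the conventions of \cite{Bl}, for $\varpi=\omega$. The exponents $h$ and $k/2$ are the quantum indices of a square root of $f$, which has degree $\Delta$. In \cite{Bl} the Jacobian is computed with the real points listed in their order on the curve, and is then multiplied by the signature of that order. This gives $\sigma$ up to a global sign. Finally, \cite{Bl} sums over the $2^S$ choices of the point of each conjugate pair that lies in $\HH$. These choices amount to replacing some $\phi_i$ by $-\phi_i$, and our results hold for each of them separately. Summing over them produces a factor $2^S$, as in the planar formula of \cite{Bl2}.
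\end{rem}

\subsection{Failure of invariance}

\begin{theo}\label{thm:fail}
Let $N=\ZZ^4$, $V=V_\RR=\{1,2,3,4\}$ and $n_i=e_i$. Let $\omega$ be the symplectic form given by
\[
\omega(e_1,e_2)=\omega(e_2,e_3)=\omega(e_3,e_1)=\omega(e_1,e_4)=\omega(e_2,e_4)=1,\qquad\omega(e_3,e_4)=0.
\]
Put $c_i=e^{\mu_i}$. For generic $\mu$, the number of solutions with $\omega(h)=3$ is $2$ if
\begin{equation}\label{eq:tri}
(1-c_3)^2<c_1c_3/c_2<(1+c_3)^2,
\end{equation}
and is $1$ otherwise. Hence no rule of signs makes the refined count invariant, even after applying $\omega$ to the exponents.
\end{theo}

\begin{proof}
The Pfaffian of $\omega$ is $2$. With $y_4=0$, the equations are
\[
c_1=\frac{|y_1|\,|y_1-y_2|}{|y_1-y_3|},\qquad c_2=\frac{|y_2|\,|y_2-y_3|}{|y_1-y_2|},\qquad c_3=\frac{|y_3-y_1|}{|y_3-y_2|}.
\]
Write $y_3-y_1=\eta c_3(y_3-y_2)$ with $\eta=\pm1$. The first two equations become
\[
|y_1|=\frac{c_1c_3}{|1-\eta c_3|},\qquad|y_2|=c_2|1-\eta c_3|.
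\]
There are thus eight solutions, indexed by $\eta$ and the signs of $y_1$ and $y_2$. The three pairs in $\{1,2,3\}$ contribute to $\omega(h)$ the sign of $(y_2-y_1)(y_3-y_2)(y_3-y_1)$, so
\[
\omega(h)=\eta\sgn(y_2-y_1)-\sgn y_1-\sgn y_2.
\]
This equals $3$ exactly when $y_1,y_2<0$ and $\eta\big(c_1c_3/c_2-(1-\eta c_3)^2\big)>0$. The two values of $\eta$ give the two inequalities of \eqref{eq:tri}, and at least one of them always holds.
\end{proof}

\section{Corrected refined count}\label{sec:corr}

\subsection{Trees and their coefficients}

A \emph{tree} is a family $T$ of subsets of $V$, called \emph{vertices}, which contains $V$ and whose members have at least two elements and are pairwise nested or disjoint. The \emph{children} of a vertex $B$ are the maximal proper subsets of $B$ which are vertices or singletons. We denote them by Greek letters. A tree is \emph{binary} if each vertex has two children. It then has $|V|-1=\dim H$ vertices.

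Define $u_B\in H$ by $(u_B)_i=\omega(m_i,m_B)$ for $i\in B$, and $(u_B)_i=0$ otherwise. Let
\[
L_T:\RR^T\longrightarrow H,\qquad L_T(\ell)=\sum_{B\in T}\ell_Bu_B.
\]
A vertex $B$ is \emph{free} if $u_B$ lies in the span of the $u_C$ with $C\in T$ and $C\subsetneq B$. Let $F(T)$ be the set of free vertices. If $T\subset T'$, then $F(T)\subset F(T')$.

\begin{lem}\label{lem:free}
\begin{enumerate}[label=(\roman*)]
\item If $B$ is free, then $\omega(m_\alpha,m_B)=\varpi(m_\alpha,m_B)=0$ for every child $\alpha$ of $B$.
\item A maximal element of the support of a vector of $\ker L_T$ is free. This kernel has a unique basis $(\rho^B)_{B\in F(T)}$ such that $\rho^B$ equals $1$ at $B$ and $0$ at the other free vertices. The support of $\rho^B$ consists of subsets of $B$.
\item A binary tree has no free vertex if and only if $\omega(m_\alpha,m_\beta)\neq0$ for the two children $\alpha,\beta$ of every vertex.
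\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha$ be a child of $B$. The sum $\sum_{i\in\alpha}(u_C)_i$ vanishes unless $C\supset B$, and it equals $\omega(m_\alpha,m_B)$ for $C=B$. This gives (i) for $\omega$, and then for $\varpi$ because $m_\alpha\wedge m_B\in K$. It also shows that for a binary tree, $L_T$ is triangular with diagonal entries $\omega(m_\alpha,m_\beta)$.

For the first assertion of (ii), restrict the relation to the coordinates in the maximal vertex. It follows that the $u_C$ with $C$ not free are independent. By induction, $u_B$ for free $B$ is a combination of those with $C\subsetneq B$. This proves (ii), and (iii) follows.
\end{proof}

Suppose that $\ell_B>0$ for all $B\neq V$, and place each vertex $B$ at $\sum_{C\supset B}\ell_Cm_C\in N_\RR$. We obtain a tropical curve with ends $n_0$ and $m_i$, whose first end lies on $\RR n_0$ and whose other ends have moments $L_T(\ell)$. The tropical count is therefore
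\begin{equation}\label{eq:trop}
N^\trop_{\Delta,\omega}=\sum_T\prod_{B\in T}\big(q^{m_\alpha\wedge m_\beta}-q^{-m_\alpha\wedge m_\beta}\big)\in\ZZ[\Lambda^2N/K].
\end{equation}
The sum is over the binary trees without free vertex for which $L_T(\ell)=-\mu$ has such a solution $\ell$, and the children of $B$ are ordered so that $\omega(m_\alpha,m_\beta)>0$. By \cite{Bl3}, it is independent of the generic point $\mu\in H$.

\begin{defi}\label{def:c}
For $\epsilon=\pm1$, put $\epsilon_V=\epsilon$ and $\epsilon_B=1$ for $B\neq V$. Let $c^\epsilon(T)=1$ if, for all small $t>0$, the vector
\[
\sum_{B\in F(T)}\epsilon_B\,t^{|B|}\rho^B
\]
is positive at every vertex of $T$ other than $V$. Otherwise let $c^\epsilon(T)=0$. We set $c(T)=c^+(T)$ if $V$ is not free, and $c(T)=c^+(T)-c^-(T)$ if $V$ is free.
\end{defi}

In particular, a tree $T\neq\{V\}$ with $c(T)\neq0$ has a free vertex.

\subsection{Broken configurations}

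Let $T$ be a tree and $O\subset F(T)$. Declare each vertex \emph{real} or \emph{complex}, a singleton having the type of its element. We require that $V$ and the vertices in $O$ be real, and that the children of a complex vertex be complex. The vertices in $O$ are called \emph{round}, and the other real vertices \emph{straight}.

A \emph{broken configuration} consists of such a choice of types and of the following data at each vertex $B$. These data define $D_{ij}$ and $s_{ij}$ for $i\in\alpha$ and $j\in\beta$, where $\alpha\neq\beta$ are children of $B$.
\begin{itemize}[label=$\circ$]
\item If $B$ is straight: distinct points $y_\alpha$, in $\RR$ or $\HH$ according to the type of $\alpha$, up to real translation. We define $D_{ij}$ and $s_{ij}$ as before, using $y_\alpha$ and $y_\beta$.
\item If $B$ is complex: distinct points $y_\alpha\in\CC$ up to translation. We put $D_{ij}=y_\alpha-y_\beta$ and $s_{ij}=0$.
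\item If $B$ is round: a radius $r_B>0$ and distinct points $\zeta_\alpha=e^{\ii z_\alpha}$, up to rotation. The point $\zeta_\alpha$ lies on the unit circle if $\alpha$ is real, and in the punctured open unit disc otherwise. We put
\[
D_{ij}=r_B^2\,\frac{|\zeta_\alpha|}{\zeta_\alpha}(\zeta_\alpha-\zeta_\beta)(1-\zeta_\alpha\bar\zeta_\beta)
=4r_B^2\,|\zeta_\alpha\zeta_\beta|\sin\frac{z_\alpha-z_\beta}2\sin\frac{z_\alpha-\bar z_\beta}2
\]
and $s_{ij}=\frac2\pi\arg\sin\frac{z_\alpha-\bar z_\beta}2-1$. Here $\arg\sin$ is the continuous branch on $\overline\HH\setminus\pi\ZZ$ which vanishes on $(0,\pi)$.
\end{itemize}
Broken configurations form a manifold $\cC(T,O)$ of dimension $d+|O|$, and $\cC(\{V\},\emptyset)=\cC$.

Formulas \eqref{eq:ev}--\eqref{eq:k} define $\ev$, $\cA$ and the weight on $\cC(T,O)$. Indeed, replacing $z_\alpha$ by $z_\alpha+2\pi$ changes $\cA$ by $-2m_\alpha\wedge m_B$, which lies in $K$ by Lemma \ref{lem:free}. The identities \eqref{eq:id} still hold, so the weight is locally constant over $X^\circ$.

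The group $\RR^T$ acts freely on $\cC(T,O)$ by dilating the points $y_\alpha$ and the radii, in such a way that $\ell$ multiplies $D_{ij}$ by $\exp(-2\sum_{B\ni i,j}\ell_B)$. This action preserves $\phi$ and the weight, and sends $\mu$ to $\mu-L_T(\ell)$. An orbit is called a \emph{shape}. Choosing a section, we identify $\cC(T,O)$ with the product of the space of shapes by $\RR^T$.

Let $\cB(T,O)\subset\cC(T,O)$ be the locus where all radii equal $1$. The vector $\rho^B$ decreases $\log r_B$ by $1$, and fixes $r_{B'}$ unless $B'\subset B$. So $\cB(T,O)$ is a slice for the action of the span of the $\rho^B$, $B\in O$. In particular it has the same image as $\cC(T,O)$.

To define signs, take linear representatives of the classes $(y_\alpha)$ or $(z_\alpha)$ modulo translation. Assign to $i\in V$ the sum, over the vertices containing $i$, of the coordinate of the child containing $i$. This identifies the tangent space of $\cB(T,O)$ with $E$. The induced orientation does not depend on the representatives, so $\sigma=\sgn\det(-\mathrm{d}\,\ev)$ is defined.

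\begin{defi}
For generic $x$, let $R_T(x)$ be the sum of the signed weights of the points of $\cB_T=\cB(T,F(T))$ lying over $x$.
\end{defi}

\subsection{Invariance results}

Recall that $\cN$ is defined by \eqref{eq:N}.

\begin{theo}\label{thm:main}
For every $\omega$ and every generic $x\in X$,
\[
R_{\Delta,\omega}(x)+\sum_{T\neq\{V\}}(-1)^{|F(T)|}c(T)R_T(x)=\cN.
\]
\end{theo}

\begin{defi}\label{def:res}
A \emph{resonance} is a triple of disjoint subsets $I_1,I_2,I_3\subset V$ such that
\[
\omega(m_{I_1},m_{I_2})=\omega(m_{I_2},m_{I_3})=\omega(m_{I_3},m_{I_1})\neq0
\]
and $\omega(m_{I_1\cup I_2\cup I_3},m_j)\neq0$ for some $j\in V$.

A tree $T$ is \emph{escaping} if the following conditions hold:
\begin{itemize}[label=$\circ$]
\item one vertex $B\neq V$ has three children and all the others have two;
\item $\omega(m_\alpha,m_\beta)\neq0$ for any two children of the same vertex;
\item $-u_B$ is a non-negative combination of the $u_C$ with $C\in T$ and $C\subsetneq B$.
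\end{itemize}
\end{defi}

The last condition says that the edge above $B$ can be made arbitrarily long without changing the moments of the tropical curve.

\begin{theo}\label{thm:nonres}
If there is no resonance, then $R_{\Delta,\omega}(x)=\cN$ for generic $x$. There is no resonance if $K=0$, or if $\omega$ has rank at most $2$. For a given $\Delta$, the forms with a resonance lie in finitely many subspaces of codimension $2$. If $\omega$ has rank at least $4$, then $R_{\Delta,\omega}$ fails to be invariant for some $\Delta$.
\end{theo}

\begin{theo}\label{thm:iff}
Assume that $S=0$ and that no resonance satisfies $I_1\cup I_2\cup I_3=V$. Then $R_{\Delta,\omega}(x)$ is independent of the generic point $x$ if and only if there is no escaping tree.
\end{theo}

\begin{expl}\label{ex:triangle}
Consider a round vertex with three real children, and let $a\neq0$ be the common value of $\omega$ on their cyclic pairs. The map
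\[
(z_\alpha)\longmapsto\Big(\sum_\beta\omega(m_\alpha,m_\beta)\log|\zeta_\alpha-\zeta_\beta|\Big)_\alpha
\]
has Jacobian $\frac{a^2}4(\cot\theta_1\cot\theta_2+\cot\theta_2\cot\theta_3+\cot\theta_3\cot\theta_1)$, where the $\theta_\alpha=(z_\alpha-z_{\alpha+1})/2$ have sum $0$. This equals $a^2/4$. The two cyclic orders thus both count positively, and they contribute $\pm a$ to $\omega(h)$.

In the setting of Theorem \ref{thm:fail}, only $T=\{V,\{1,2,3\}\}$ contributes, and $c(T)=1$. The constraints force the sides of the triangle to be proportional to $1$, $c_3$ and $\sqrt{c_1c_3/c_2}$. So $\langle\omega,R_T\rangle$ equals $(q^2-q^{-2})(q+q^{-1})$ on the region \eqref{eq:tri} and vanishes elsewhere. This accounts for the additional $q^3$ found above.
\end{expl}

\begin{expl}\label{ex:codim}
Let $V=V_\RR=\{1,\dots,n\}$ and $n_i=e_i\in\ZZ^n$, with $n\geqslant4$. Take $\omega$ general subject to $\omega(e_1,e_2)=\omega(e_2,e_3)=\omega(e_3,e_1)$. For disjoint non-empty $I,J$, we have $\omega(m_I,m_J)=0$ only if $I\cup J=\{1,2,3\}$, so Theorem \ref{thm:iff} applies. The sets $\{1,\dots,j\}$ with $j\geqslant3$ form an escaping tree. Invariance therefore fails on a set of forms of codimension exactly two.
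\end{expl}

\section{Ingredients for the proof}\label{sec:ingr}

\subsection{Configurations with small image}\label{sec:merge}

Fix the types and a vertex $B\in T$. Consider the children of the vertices $C\supset B$ which do not themselves contain $B$. They form a partition of $V$. For each part $\alpha$ put $\mu_\alpha=\sum_{i\in\alpha}\mu_i$, and for each complex part put $\phi_\alpha=\sum_{i\in\alpha}\phi_i$. This defines a surjective homomorphism $\pr_B:X\to X_B$.

The terms of \eqref{eq:ev} with $i,j$ in the same part cancel in these sums. For $\phi_\alpha$, this is because $D_{ij}=-D_{ji}$ and $\varpi(m_i,m_j)\in4\ZZ$. So $\pr_B\circ\ev$ is given by \eqref{eq:ev} with parts in place of indices. On $\cB(T,O)$ it depends only on the data at the vertices $C\supset B$, which form a manifold of dimension $\dim X_B$.

\begin{lem}\label{lem:small}
\begin{enumerate}[label=(\roman*)]
\item The image of $\cC(T,O)$ has dimension at most $d-|F(T)\setminus O|$.
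\item A component on which some free vertex is complex has an image of dimension at most $d-2$.
\item If $\omega(m_\alpha,m_\beta)=0$ for all children $\alpha,\beta$ of some vertex, then the image of $\cC(T,O)$ has dimension less than $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\ker L_T$ has dimension $|F(T)|$, acts freely and preserves $\ev$. This gives (i). In (ii) and (iii), let $B$ be the vertex in question. In case (ii), Lemma \ref{lem:free}(i) shows that $\pr_B\circ\ev$ is unchanged when the points at $B$ are multiplied by an element of $\CC^*$. In case (iii), $\varpi(m_\alpha,m_\beta)$ vanishes too, so $\pr_B\circ\ev$ does not depend on the points at $B$.
\end{proof}

\subsection{Gluing and degenerations}

Two operations relate the spaces of broken configurations.
\begin{itemize}[label=$\circ$]
\item \emph{Rounding} turns a free straight vertex $B$ into a round one, by choosing a large radius $r_B$ and putting $z_\alpha=y_\alpha/r_B$. Its \emph{parameter} is the ratio of $r_B$ to the diameter of the points $y_\alpha,\bar y_\alpha$.
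\item \emph{Insertion} removes a vertex $C\neq V$ which is not round. Translate its points $y_\alpha$ so that their barycentre vanishes, or its real part if $C$ is real. At the parent $B$, replace the point $y_C$ or $z_C$ by its translates by the $\lambda y_\alpha$. If $B$ is not round, take $\lambda=1$ when $B$ and $C$ have the same type, and $\lambda^{-1}=2\ii\im y_C$ otherwise. If $B$ is round, take $\lambda^{-1}=r_B$ when $C$ is real, and $\lambda^{-1}=\ii\,r_B^2|\zeta_C|(1-|\zeta_C|^2)$ otherwise. The \emph{parameter} is the coordinate $\ell_C$.
\end{itemize}
Let $T\subset T'$ and $O'\subset O\subset F(T)$, and suppose that the vertices of $O$ are real. We \emph{glue} an element of $\cC(T',O')$ into an element of $\cC(T,O)$ by rounding the vertices of $O\setminus O'$, and then inserting those of $T'\setminus T$, the largest first.

For shapes in a relatively compact open set and for large parameters, gluing is an $\RR^T$-equivariant open embedding, the new radii being additional coordinates. It respects the orientations given by $E$, since each factor $\lambda$ is positive or acts on complex coordinates. By the choice of $\lambda$, the ratios of the old and new $D_{ij}$ tend to $1$ as the parameters tend to $+\infty$. The differences of the $s_{ij}$ tend to $0$. Hence gluing changes $\ev$ by a quantity tending to $0$, and preserves the weight near a limit lying in $X^\circ$.

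\begin{lem}\label{lem:deg}
Consider a sequence in $\cC(T,O)$ whose image converges to $x\in X^\circ$, and whose points $\zeta_\alpha$ stay away from $0$. Then a subsequence is glued from a sequence in some $\cC(T',O')$, with convergent shapes and with all parameters tending to $+\infty$. The coordinates $\ell\in\RR^{T'}$ converge modulo $\ker L_{T'}$, and $x\in\ev(\cC(T',O'))$.
\end{lem}

\begin{proof}
At a vertex which is not round, translate and rescale the points so that they stay bounded and have diameter $1$, including their conjugates if the vertex is straight. Pass to a convergent subsequence. Points with the same limit form a cluster. It is declared real if the vertex and the limit are real, and complex otherwise. Repeat the procedure inside each cluster.

At a round vertex, do the same in the closed disc without rescaling, the circle being the real locus. If all the points have the same limit on the circle, remove the vertex from $O$ instead, and treat it as straight with $y_\alpha=r_Bz_\alpha$.

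This produces the required tree and shapes, unless some real vertex or real cluster $J$ has a single limit point, which is not real. That case includes an isolated complex point approaching the real locus. We then have $J\subset V_\CC$. Moreover $\arg D_{ij}\to0$ for $i\in J$ and $j\notin J$, while $D_{ij}/D_{ji}\to-1$ for $i,j\in J$. Thus $\sum_{i\in J}\phi_i\to0$, which contradicts $x\in X^\circ$.

Finally, $\ev$ on $\cC(T',O')$ is the sum of a continuous function of the shape and of $-L_{T'}(\ell)$. So $L_{T'}(\ell)$ converges, and the last assertions follow.
\end{proof}

\begin{lem}\label{lem:centre}
The limits in $X^\circ$ of images of sequences in $\cC(T,O)$ for which some $\zeta_\alpha$ tends to $0$ lie in a semialgebraic set of dimension at most $d-2$.
\end{lem}

\begin{proof}
We may assume that the sequence lies in $\cB(T,O)$ and that all the points $\zeta$ converge. Let $B$ be the vertex in question, and consider $\pr_B\circ\ev$. A complex child $\beta$ of a round vertex $C\supset B$ cannot contain the real vertex $B$, so it is a part of the partition of Section \ref{sec:merge}. The factor $|\zeta_\beta|/\zeta_\beta$ enters $\phi_\beta$ with coefficient $\frac12\varpi(m_\beta,m_C)=0$. We may therefore delete this factor for all the points that tend to $0$.

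The centre is now an ordinary point of the disc, and the proof of Lemma \ref{lem:deg} applies to the vertices $C\supset B$, with insertions at the centre made in the coordinate $\zeta$. In particular the points at $B$ do not all tend to $0$. The condition on the radii restricts $\ell$ to an affine subspace, whose image under a linear map is closed. So $\pr_B(x)$ is attained on a broken configuration with radii $1$ in which $B$ has at least two points, one of them at the centre. Such configurations form finitely many families of dimension $\dim X_B-2$.
\end{proof}

Let $Z\subset X$ be a closed semialgebraic set of dimension at most $d-2$ which contains the sets of Lemma \ref{lem:centre}, the images in Lemma \ref{lem:small}(ii), and the images of all $\cC(T,O)$ with $|F(T)\setminus O|\geqslant2$. Put $X'=X^\circ\setminus Z$. Over $X'$, every free vertex is real.

\subsection{The fan of tropical curves with zero moments}

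For a tree $T$ and $\epsilon\in\{-1,0,1\}$, consider
\[
\{\ell\in\ker L_T:\ \ell_B>0\text{ for }B\neq V,\ \ \sgn\ell_V=\epsilon\}.
\]
View these sets in the space with one coordinate for each subset of $V$. The closures of the non-empty ones form a fan $\Sigma$ of pointed cones, since they are the intersections of the cones of a simplicial fan with a linear subspace. Write $T_\kappa$ for the tree of a cone $\kappa$, and $\langle\kappa\rangle$ for its span.

Orient the cones. If $\kappa$ is a facet of $\kappa'$, let $[\kappa':\kappa]=1$ when an inward vector followed by a positive basis of $\langle\kappa\rangle$ is a positive basis of $\langle\kappa'\rangle$, and $[\kappa':\kappa]=-1$ otherwise. Then $\partial\kappa'=\sum[\kappa':\kappa]\kappa$ satisfies $\partial^2=0$.

Choose a total order on the subsets of $V$ which extends inclusion. For $\kappa\neq0$, let $w(\kappa)$ be the last subset whose coordinate does not vanish on $\kappa$. It is free in $T_\kappa$ by Lemma \ref{lem:free}. Consider the exterior algebra on symbols $e_B$, with the antiderivation $\partial e_B=1$. Define a linear map $\Phi$ from the chains of $\Sigma$ to this algebra by
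\[
\Phi(\{0\})=1,\qquad\Phi(\kappa)=e_{w(\kappa)}\wedge\Phi(\partial\kappa).
\]
Only free vertices of $T_\kappa$ occur in $\Phi(\kappa)$.

\begin{lem}\label{lem:Phi}
One has $\partial\Phi=\Phi\partial$. Suppose that $T=T_\kappa$ has exactly $p=\dim\kappa$ free vertices $B_1<\dots<B_p$. Let $\epsilon=-1$ if $\ell_V$ takes negative values on $\kappa$, and $\epsilon=1$ otherwise. Orient $\kappa$ by the coordinates $(\epsilon_{B_p}\ell_{B_p},\dots,\epsilon_{B_1}\ell_{B_1})$. Then
\[
\Phi(\kappa)=c^\epsilon(T)\,e_{B_p}\wedge\dots\wedge e_{B_1}.
\]
\end{lem}

\begin{proof}
By induction, $\partial\Phi(\kappa)=\Phi(\partial\kappa)-e_{w(\kappa)}\wedge\Phi(\partial^2\kappa)=\Phi(\partial\kappa)$.

In the coordinates $\xi_a=\epsilon_{B_a}\ell_{B_a}$, the cone $\kappa$ is a full-dimensional subcone of $\RR^p_{\geqslant0}$, and $w(\kappa)=B_p$. A facet not contained in $\{\xi_p=0\}$ has the same $w$, so it contributes $0$ to $\Phi(\kappa)$. By induction, $\Phi(\kappa)$ equals $e_{B_p}\wedge\dots\wedge e_{B_1}$ if $\kappa\cap\{\xi_{a+1}=\dots=\xi_p=0\}$ has dimension $a$ for every $a$, and equals $0$ otherwise.

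This condition says that the interior of $\kappa$ contains the points with $\xi_1\gg\dots\gg\xi_p>0$. Equivalently, for each vertex $C\neq V$, the sequence $(\epsilon_{B_a}\rho^{B_a}_C)_a$ is non-zero and its first non-zero term is positive. Only the $B_a\supset C$ matter, and these are ordered by cardinality. So the condition is $c^\epsilon(T)=1$.
\end{proof}

\subsection{Boundary of the spaces of broken configurations}

Identify a monomial $e_{B_1}\wedge\dots\wedge e_{B_p}$ with the ordered set $O=(B_1,\dots,B_p)$. Fix an orientation of $E$, and orient $\cC(T,O)$ by $r_{B_1},\dots,r_{B_p}$ followed by $E$. For $O\subset F(T_\kappa)$, put
\[
P(\kappa,O)=\cC(T_\kappa,O)/\langle\kappa\rangle,
\]
oriented so that $\cC(T_\kappa,O)=P(\kappa,O)\times\langle\kappa\rangle$. The map $\ev$ and the weight descend to this quotient. We extend the notation linearly in $O$.

\begin{prop}\label{prop:boundary}
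Let $|O|=\dim\kappa$. The part of $P(\kappa,O)$ over $X'$ is the interior of a topological $d$-manifold with boundary, on which $\ev$ extends to a proper map to $X'$ and the weight is locally constant. Its oriented boundary is the part over $X'$ of
\[
P(\kappa,\partial O)+(-1)^{d-1}\sum_{\kappa'}[\kappa':\kappa]\,P(\kappa',O),
\]
where $\kappa'$ runs over the cones having $\kappa$ as a facet.
\end{prop}

\begin{proof}
Write $T=T_\kappa$ and $p=\dim\kappa$. Rounding $B_a$ gives a collar along which we attach $P(\kappa,O\setminus B_a)$ at $r_{B_a}=\infty$. With the outward normal first, its sign is $(-1)^{a-1}$. This gives the term $P(\kappa,\partial O)$.

Let $\kappa$ be a facet of $\kappa'$, and let $\rho$ be an inward vector. It is positive on $T_{\kappa'}\setminus T$. Acting by $\tau\rho$ with $\tau$ large, and then gluing, gives a collar along which we attach $P(\kappa',O)$ at $\tau=\infty$. On this collar, $P(\kappa,O)$ is oriented as $[\kappa':\kappa]\,P(\kappa',O)\times\RR\rho$. Moving $\rho$ to the front gives the sign $(-1)^{d-1}$. In both cases, $\ev$ and the weight extend by the properties of gluing.

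It remains to prove properness. Take a sequence in $P(\kappa,O)$ whose image converges to $x\in X'$. Since $x\notin Z$, Lemma \ref{lem:deg} applies and gives $(T',O')$ with $|F(T')|\leqslant|O'|+1$. We also have $|O'|\leqslant p\leqslant|F(T')|$, because $\langle\kappa\rangle\subset\ker L_{T'}$. There are two cases.
\begin{itemize}[label=$\circ$]
\item Suppose $|F(T')|=p$. Then $\ker L_{T'}=\langle\kappa\rangle$, so $\ell$ converges modulo $\langle\kappa\rangle$. No coordinate outside $T$ can tend to infinity, hence $T'=T$. The set $O'$ is $O$ or some $O\setminus B_a$. The sequence converges in $P(\kappa,O)$, or to a point of $P(\kappa,O\setminus B_a)$.
\item Suppose $|F(T')|=p+1$. Then $O'=O$ and $\ker L_{T'}=\langle\kappa\rangle\oplus\RR\rho$ for some $\rho$. Modulo $\langle\kappa\rangle$, the vector $\ell$ is the sum of a convergent term and of a multiple $\tau\rho$. If $\tau$ is bounded, then $T'=T$ and a subsequence converges in $P(\kappa,O)$. Otherwise we may assume $\tau\to+\infty$, so that $\rho$ is positive on $T'\setminus T$. A relative interior point of $\kappa$, moved slightly along $\rho$, then enters a cone $\kappa'$ with tree $T'$ having $\kappa$ as a facet. The sequence converges to a point of $P(\kappa',O)$.
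\end{itemize}
A convergent sequence determines its clusters, their limit shapes and the direction of $\rho$. Its limit is therefore unique, and the space obtained is Hausdorff.
\end{proof}

\subsection{Computation near the tropical limit}

Put $\delta_{ij}=|D_{ij}|^{1/2}$. Let $\overline\cC\supset\cC$ be the manifold with corners obtained by allowing the complex points to become real, all the points remaining distinct.

\begin{lem}\label{lem:ultra}
For every point of $\cC(T,O)$, there are a binary tree $T'\supset T$ and $\ell\in\RR^{T'}$ such that
\[
\Big|\log\delta_{ij}+\sum_{B\ni i,j}\ell_B\Big|\leqslant|V|\log2\qquad\text{for all }i\neq j.
\]
The same holds on $\overline\cC$, and for the Euclidean distances between distinct points of $\CC$.
\end{lem}

\begin{proof}
Three children of a vertex satisfy $\delta_{\alpha\gamma}\leqslant2\max(\delta_{\alpha\beta},\delta_{\beta\gamma})$. Indeed, at a straight vertex we may assume that $|y_\beta-y_\gamma|\leqslant|y_\alpha-y_\beta|$. Since $|y_\alpha-y_\beta|\leqslant|y_\alpha-\bar y_\beta|$, each factor of $\delta_{\alpha\gamma}^2$ is then at most twice the corresponding factor of $\delta_{\alpha\beta}^2$. At a round vertex the same argument applies, using $|\zeta_\alpha-\zeta_\beta|\leqslant|1-\zeta_\alpha\bar\zeta_\beta|$. The other cases are clear.

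Let $\delta^*_{\alpha\beta}$ be the minimum, over the chains of children from $\alpha$ to $\beta$, of the largest step. This is an ultrametric, and $\delta^*\leqslant\delta\leqslant2^{|V|}\delta^*$. Take for $T'$ a binary tree containing the balls of these ultrametrics at all the vertices.
\end{proof}

In particular $|\mu+L_{T'}(\ell)|\leqslant c_0$ for a constant $c_0$. Let $U\subset H$ be the set of points at distance greater than $c_0$ from the image of $L_{T'}$, for every binary tree $T'$ with a free vertex. These images are proper subspaces, so $U$ meets every non-empty open cone.

\begin{prop}\label{prop:trop}
Let $x=(\mu,\phi)$ be generic, with $\mu\in U$. Then $R_T(x)=0$ for every tree $T$ with a free vertex, and $R_{\Delta,\omega}(x)=\cN$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem:ultra}, since $F(T)\subset F(T')$.

Suppose $S=0$. Consider a component of $\cC$, say $y_1<\dots<y_n$, with coordinates $t_a=\log(y_{a+1}-y_a)$. Replace $\log|y_j-y_i|$ by $\max(t_i,\dots,t_{j-1})$ in \eqref{eq:ev}. This changes $\mu$ by at most $c_0$. The new map is linear on cones indexed by the binary trees $T$ made of intervals, where it equals $-L_T$. Along the linear homotopy between the two maps, the preimages of $U$ lie in cones on which $L_T$ is invertible. The homotopy is thus proper over $U$, and the two maps have the same degree at $\mu$.

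Put $\nu_a=\sum_{i\leqslant a}\mu_i$. Since $\sum\mu_iy_i=-\sum\nu_a(y_{a+1}-y_a)$, the sign $\sigma$ is that of $\det(\partial\nu/\partial t)$. On the cone of $T$ this matrix is triangular. Its diagonal entries are the $\omega(m_\alpha,m_\beta)$, where $\alpha$ and $\beta$ are the left and right children of a vertex. Moreover $h=\sum_{B\in T}m_\alpha\wedge m_\beta$. Summing over the two orders of the children of each vertex gives \eqref{eq:trop}.

Now suppose $S>0$. The map $\mu:\overline\cC\to H$ is proper over $U$. Indeed, over a compact subset of $U$, the map $L_{T'}$ of Lemma \ref{lem:ultra} is invertible, so all the $\log\delta_{ij}$ are bounded. Placing a real point at $0$, we see that the $y_i$ are bounded, and then that they stay apart. Also $\phi_j=0$ whenever $y_j$ is real. It follows that $R=R_{\Delta,\omega}(\mu,\phi)$ is independent of $\phi\in(0,2\pi)^{V_\CC}$.

Fix $j\in V_\CC$, and consider the part of $\overline\cC$ where $\mu\in U$, $\phi_j\in(-\pi,\pi)$, and $\phi_i\in(0,2\pi)$ for $i\neq j$. It is a manifold with boundary. The boundary belongs to the problem in which $j$ is declared real, with the same vector $m_j$. Let $R'$ be the count for that problem, with weights $q^k$. The function
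\[
k'=\varpi(\cA)-\frac2\pi\phi_j-\frac2\pi\sum_{i\in V_\CC\setminus\{j\}}(\phi_i-\pi)
\]
is continuous and integer-valued, and on the boundary it is the exponent used in $R'$. We have $k=k'+2$ where $\phi_j>0$, and $k=k'-2$ where $\phi_j<0$.

The count with weights $q^{k'}$ is therefore $q^2R$ for $\phi_j<0$, and $q^{-2}R$ for $\phi_j>0$. Their difference is the degree of the boundary, so
\[
(q^2-q^{-2})R=R'.
\]
To check the sign, note that in the local model $\phi_j=\im y_j\geqslant0$, the additional coordinate multiplies $\det(-\mathrm{d}\,\ev)$ by $-1$. The result follows by induction on $S$.
\end{proof}

\section{Proof of refined invariance}\label{sec:proof}

\subsection{The corrected count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Glue the manifolds of Proposition \ref{prop:boundary} along their common boundary components, and consider the chain
\[
\Pi=\sum_{\kappa\in\Sigma}(-1)^{d\dim\kappa}P(\kappa,\Phi(\kappa)).
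\]
The part of its boundary indexed by a cone $\kappa'$ of dimension $p$ is
\[
(-1)^{dp}P(\kappa',\partial\Phi(\kappa'))+(-1)^{d(p-1)+d-1}P(\kappa',\Phi(\partial\kappa')).
\]
It vanishes by Lemma \ref{lem:Phi}. Multiplying $\Pi$ by the weights, we obtain a Borel--Moore $d$-cycle which maps properly to $X'$. Its degree is constant on each component of $X'$. Since $Z$ has codimension at least $2$, it disconnects no component of $X^\circ$.

We compute this degree at a generic point, orienting $X$ so that local degrees are the signs $\sigma$. The cone $\{0\}$ contributes $R_{\Delta,\omega}$. A cone with $\dim\kappa<|F(T_\kappa)|$ contributes $0$ by Lemma \ref{lem:small}(i).

For the other cones, use the notation of Lemma \ref{lem:Phi}. The slice $\cB_T$ is identified with $P(\kappa,e_{B_p}\wedge\dots\wedge e_{B_1})$. Moving the radii past $E$ changes the orientation by $(-1)^{dp}$. The action of $\langle\kappa\rangle$ on the logarithms of the radii is triangular, with determinant $(-1)^p\epsilon$. So $\kappa$ contributes $(-1)^p\epsilon\,c^\epsilon(T)R_T$. Conversely, if $c^\epsilon(T)=1$, the vector of Definition \ref{def:c} lies in the relative interior of such a cone. The two values of $\epsilon$ give distinct cones exactly when $V$ is free. If $T=\{V\}$ and $V$ is free, their contributions cancel.

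The degree is thus the left-hand side of the formula. Each component of $X^\circ$ is the product of $H$ with an open subset of the torus, so it contains generic points with $\mu\in U$. At these points the degree is $\cN$ by Proposition \ref{prop:trop}.
\end{proof}

\subsection{The case without resonance}

We use the following observation.
\begin{itemize}
\item[$(*)$] Let $B$ be partitioned into sets $\alpha$ with $\omega(m_\alpha,m_B)=0$, and suppose that $\omega(m_\alpha,m_\beta)\neq0$ for two of them. Then $\alpha$, $\beta$ and $B\setminus(\alpha\cup\beta)$ form a resonance, unless $\omega(m_B,m_j)=0$ for all $j\in V$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:nonres}]
Assume that there is no resonance, and let $B$ be a free vertex of a tree $T$. We show that $c(T)R_T=0$. By Lemma \ref{lem:small}(iii) and $(*)$, we may assume that $\omega(m_B,m_j)=0$ for all $j$. If $B\neq V$, then $\sum_{i\in B}\mu_i=0$ on $\cB_T$, so $R_T=0$. If $B=V$, then $u_V=0$ and $\rho^V$ is supported on $V$, so $c^+(T)=c^-(T)$. Theorem \ref{thm:main} now gives $R_{\Delta,\omega}=\cN$.

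Consider a resonance with union $B$. The vectors $m_{I_1}$ and $m_{I_2}$ span a symplectic plane, and $m_B$ is orthogonal to this plane but is not in $\ker\omega$. Hence $\omega$ has rank at least $4$. Moreover, $m_{I_1}\wedge m_B$ and $m_{I_2}\wedge m_B$ are independent elements of $K$. So $K\neq0$, and $\omega$ lies in one of finitely many subspaces of codimension $2$.

Finally, suppose that $\omega$ has rank at least $4$. Symplectic spaces of dimension $4$ over $\mathbb{Q}$ are all isomorphic. So $N$ contains four vectors whose pairings are a common positive multiple of those of Theorem \ref{thm:fail}. The equations are the same up to rescaling $\mu$, and invariance fails.
\end{proof}

\subsection{The criterion for real constraints}

Let $S=0$. For a vertex $C$, let $g_C$ be the map which sends its configuration to $\big(\sum_\beta\omega(m_\alpha,m_\beta)\log\delta_{\alpha\beta}\big)_\alpha$, in the space of vectors of sum $0$. By Section \ref{sec:merge}, the differential of $\ev$ on $\cB(T,O)$ is block triangular, with diagonal blocks $\mathrm{d}g_C$. At a straight vertex, $\mathrm{d}g_C$ is rational, so its generic rank is the same on all components.

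\begin{lem}\label{lem:rank}
If $C$ is straight and $g_C$ has generic rank $r$, then some binary tree on the set of children of $C$ has a map $L$ of rank at least $r$.
\end{lem}

\begin{proof}
Some $r$ of the functions $\prod_\beta(y_\alpha-y_\beta)^{\omega(m_\alpha,m_\beta)}$ define a dominant map from the complex configuration space to $(\CC^*)^r$. The logarithms of their moduli have dense image in $\RR^r$. By Lemma \ref{lem:ultra}, this image is within bounded distance of the union of the projected images of the maps $L$. One of these finitely many subspaces must be $\RR^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If $u_V=0$, then $R_{\Delta,\omega}=0$ by Lemma \ref{lem:small}(i), and there is no escaping tree. Assume $u_V\neq0$. By $(*)$, a partition of $V$ into sets with $\omega(m_\alpha,m_V)=0$ then satisfies $\omega(m_\alpha,m_\beta)=0$ for all its parts.

\medskip
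\emph{Suppose that there is no escaping tree.} Let $W$ be the union of the hyperplanes $\sum_{i\in I}\mu_i=0$, for $\emptyset\neq I\subsetneq V$. The components of $H\setminus W$ are open cones, so they meet $U$. It is therefore enough to show that $R_{\Delta,\omega}$ is constant on each of them.

By Proposition \ref{prop:boundary}, the boundary of $\cC$ consists of the $P(\kappa,\emptyset)$ for the rays $\kappa$. We may discard those whose image lies in $W$ or has dimension at most $d-2$. Let $\kappa$ be one of the others. Then $T=T_\kappa$ has a single free vertex $B$, and all its vertices other than $V$ are contained in $B$. If $B=V$, then $g_V=0$ and the image lies in $W$. So $B\neq V$.

We claim that $g_V$ is generically non-singular. It is the gradient of
\[
\sum_{\{\alpha,\beta\}}\omega(m_\alpha,m_\beta)(y_\alpha-y_\beta)\big(\log|y_\alpha-y_\beta|-1\big).
\]
So where its rank is maximal, the tangent space of a fibre is the annihilator of the tangent space of the image. The fibres are thus locally affine. If $g_V$ is everywhere singular, then for generic $y$ there is a non-constant vector $\xi$ such that $g_V(y+t\xi)$ is constant for small $t$. Since $e^{2g_V}$ is rational, it is constant wherever it is defined. Group the children according to the value of $\xi$. For each group $I$, as $t\to\infty$,
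\[
\sum_{i\in I}\mu_i=\sum_{J\neq I}\omega(m_I,m_J)\log|t(\xi_I-\xi_J)|+o(1).
\]
This forces $\omega(m_I,m_V)=0$ for all $I$. Hence all the $\omega(m_I,m_J)$ vanish, and $\sum_{i\in I}\mu_i=0$. The image would lie in $W$, which proves the claim.

The map $\ev$ on $\cC(T,\emptyset)$ has generic corank $1$. Its kernel is the direction of $\kappa$, which dilates the points at $B$. By triangularity, $g_B$ has generic corank $1$, and the $g_C$ with $C\subsetneq B$ are generically non-singular. Refine every vertex using Lemma \ref{lem:rank}. By Lemma \ref{lem:free}(iii), the resulting binary tree has $\omega(m_\alpha,m_\beta)\neq0$ at every vertex except $B$. If $B$ had at least three children in $T$, deleting a new vertex which is a child of $B$ would give an escaping tree, the required relation being provided by $\kappa$.

So $B$ has two children. Exchanging them reverses the orientation of $P(\kappa,\emptyset)$, and preserves $\ev$ and the class of $h$ modulo $K$. The weighted boundary therefore cancels, and $R_{\Delta,\omega}$ is constant.

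\medskip
\emph{Suppose that there is an escaping tree.} Apply $\omega$ to the exponents and fix a real number $q>1$. If $V$ is free in $T$, then $R_T=0$ by Lemma \ref{lem:small}(iii). All the other trees have $c(T)\geqslant0$. For such a tree, with $p$ free vertices, we estimate
\[
I_T(\Lambda)=\int_HR_T(\mu)\,e^{-|\mu|^2/\Lambda^2}\mathrm{d}\mu=\int_{\cB_T}q^{\omega(h)}e^{-|\ev|^2/\Lambda^2}\det(-\mathrm{d}\,\ev)
\]
as $\Lambda\to\infty$.

Compactify the spaces of shapes by recording nested collisions, as in \cite{BT}. This gives a compact manifold with corners, whose faces correspond to the pairs $(T',O')$ of Lemma \ref{lem:deg}. In a chart, let $e^{-\tau_1},\dots,e^{-\tau_b}$ be the boundary coordinates and $v$ the other coordinates. Let $\tau_{b+1},\tau_{b+2},\dots$ be the logarithmic scales of the straight vertices. Each $\log\delta_{ij}$, and hence $\ev$, is the sum of a linear function of $\tau$ and of a smooth function on the chart. So the Jacobian $\mathcal J$ with respect to $(\tau,v)$ is smooth up to the boundary. We multiply it by a member of a partition of unity.

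Consider the face where $\tau_a=\infty$ for $a\in A\subset\{1,\dots,b\}$. Call these variables, together with the scales, \emph{long}. There are $|T'|-|O'|$ of them. On this face, $\mathcal J$ comes from the Jacobian of $\ev$ on $\cB(T',O')$. It vanishes unless the linear part of $\ev$ is injective on the long variables. By Lemma \ref{lem:small}, it also vanishes unless $O'=F(T')=F(T)$ and each round vertex has at least three children in $T'$. In that case $|T'|\leqslant d-p$, so there are at most $d-2p$ long variables.

Let $\pi_a$ denote restriction to $\tau_a=\infty$, and write
\[
\mathcal J=\sum_A\mathcal J_A,\qquad\mathcal J_A=\prod_{a\in A}\pi_a\prod_{a\notin A}(1-\pi_a)\,\mathcal J.
\]
The term $\mathcal J_A$ is independent of the long variables and decays exponentially in the other $\tau_a$. It is zero if $\mathcal J$ vanishes on the face. Integrating the Gaussian over the long variables gives $I_T(\Lambda)=O(\Lambda^{d-2p})$.

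Let $p=1$. By dominated convergence, the limit of $\Lambda^{2-d}I_T(\Lambda)$ comes from the faces with $d-2$ long variables, where $\mathcal J_A$ is the restriction of $\mathcal J$. They correspond to the trees $T'\supset T$ whose round vertex has three children, whose other vertices have two, and in which $\omega$ is non-zero on all pairs of children of a vertex. The Jacobian is then a product of blocks. By Example \ref{ex:triangle}, the sum over the orders of the children is a positive multiple of
\[
(q^a+q^{-a})\prod\big|q^{\omega(m_\alpha,m_\beta)}-q^{-\omega(m_\alpha,m_\beta)}\big|,
\]
where the product is over the vertices with two children. So the limit is non-negative, and it is positive if such a tree $T'$ exists.

Take an escaping tree $T'$. Let $T$ consist of $V$, of $B$, and of the vertices with a positive coefficient in the expression of $-u_B$. Then $F(T)=\{B\}$ and $c(T)=1$. Theorem \ref{thm:main} gives
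\[
\lim_{\Lambda\to\infty}\Lambda^{2-d}\int_H\big(R_{\Delta,\omega}(\mu)-\cN\big)e^{-|\mu|^2/\Lambda^2}\mathrm{d}\mu>0.
\]
Since $R_{\Delta,\omega}=\cN$ on $U$, the count is not invariant.
\end{proof}

\end{document}
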